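\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\rd}{\mathfrak s}
\newcommand{\hot}{\hat\otimes}

\title{Periodic cyclic homology and the Chern character\\ for Lipschitz algebras of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Connes showed that the periodic cyclic homology of the algebra of smooth functions on a closed manifold $M$ is the de Rham cohomology of $M$ \cite{Connes}. As a result, the Chern character
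$$
ch\otimes 1:K_j(C^\infty(M))\otimes_\Z\C\longrightarrow HP_j(C^\infty(M)),\qquad j=0,1,
$$
is an isomorphism. Continuous functions behave quite differently. For a compact space $X$ the algebra $C(X)$ is amenable, so that $HP_0(C(X))=C(X)$ and $HP_1(C(X))=0$.

When $X$ is a compact metric space, the natural replacement for smooth functions is the Banach algebra $\Lip_\alpha(X)$ of H\"older functions of exponent $\alpha\in(0,1]$. It has the same $K$-theory as $C(X)$, and it carries interesting cyclic cocycles. Spectral triples on the Sierpi\'nski gasket were constructed in \cite{CIS,CGIS}, and Maruyama found nontrivial cyclic $1$-cocycles on H\"older algebras of self-similar sets \cite{Maruyama}. Goffeng and Nest related the cyclic groups of H\"older algebras of manifolds in large degrees to de Rham theory, and discovered classes which vanish on smooth functions \cite{GN}. These works produce individual classes and leave open the problem of determining the periodic groups. Complete computations exist for smaller algebras: Brasselet and Pflaum \cite{BrPf} and Meyer \cite{Meyer:Whitney} treated Whitney functions on closed subsets of a manifold. Their results depend on an ambient smooth structure.

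In this paper we compute $HP_*(\Lip_\alpha(X))$ for every compact metric space which is finite-dimensional in a weak quantitative sense. Finite upper box dimension is sufficient, and so is finite Nagata dimension. Let $\cC^n$ be the space of all bounded functions on $X^{n+1}$, with the Alexander--Spanier differential $\delta$. Let $\cC_0^n$ consist of the functions which vanish near the diagonal. Let $\cC^n_\infty$ consist of the \emph{flat} ones, which satisfy
$$
|\varphi(x_0,\dots,x_n)|\le C_N\diam\{x_0,\dots,x_n\}^N\quad\text{for every }N\ge1 .
$$
The cohomology of $\cC/\cC_0$ is \v Cech cohomology. We put $H^n_\infty(X)=H^n(\cC/\cC_\infty)$, so that there is a comparison map
$$
c:\check H^n(X;\C)\longrightarrow H^n_\infty(X).
$$
Our main result, Theorem \ref{main}, is an isomorphism
\begin{equation}\label{intro}
HP_j(\Lip_\alpha(X))\simeq\bigoplus_{n\equiv j\ (2)}H^n_\infty(X)
\end{equation}
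under which the Chern character becomes the classical Chern character followed by $c$. This is a metric counterpart of the theorem of Feigin and Tsygan on singular affine varieties \cite{FT}.

The groups (\ref{intro}) depend on the metric. We prove that $ch\otimes1$ is an isomorphism whenever $X$ is doubling and linearly locally contractible, and that neither hypothesis can be omitted. For a certain metric on the circle the odd Chern character is zero, and a certain rectifiable plane arc has $HP_1\neq0$. For the Sierpi\'nski gasket, $HP_1$ is the space of rapidly decreasing functions on the set of holes.

To prove (\ref{intro}) we write $X$ as an inverse limit of nerves and form the algebra of piecewise smooth functions on their mapping telescope which decay like a power of the scale. The telescope plays the part of a hyperbolic filling \cite{BoPa}. An argument which Cuntz used for Schatten ideals \cite{Cuntz:Doc} shows that periodic cyclic homology does not see the power. Slow decay allows a comparison with $\Lip_\alpha(X)$. Rapid decay allows a comparison with differential forms, and hence with Alexander--Spanier cochains and with the classical Chern character.

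\section{Fr\'echet algebras and rapidly decreasing sequences}

Our algebras are complex Fr\'echet algebras, not necessarily unital, defined by seminorms $p$ with $p(xy)\le C_p\,p(x)p(y)$. Tensor products are completed projective tensor products. Put $\Omega^0A=A$ and $\Omega^nA=\tilde A\hot A^{\hot n}$, where $\tilde A$ is the unitization. Then $HP_*(A)$ is the homology of the $\Z/2$-graded complex $CP(A)=(\prod_n\Omega^nA,\,b+B)$. We do not divide by the closure of the boundaries.

We use two theorems, for which see \cite{Cuntz:Exc} and \cite[Chap.~4]{Meyer:Book}. First, homomorphisms joined by a continuous homomorphism $A\to C^\infty([0,1],A')$ induce the same map on $HP_*$. Secondly, if an extension $0\to I\to E\to Q\to0$ has a continuous linear section, then $CP(I)\to\ker(CP(E)\to CP(Q))$ is a quasi-isomorphism. There is therefore a natural six-term exact sequence.

Let $CA$ be the algebra of smooth paths $[0,1]\to A$ vanishing at $0$, and $SA$ the ideal of paths vanishing also at $1$. Since $CA$ is smoothly contractible, the boundary map $\partial_A:HP_j(A)\to HP_{j+1}(SA)$ is an isomorphism. The following lemma is due to Cuntz \cite{Cuntz:Doc}.

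\begin{lemma}\label{square}
Let $I\subset J$ be algebras with defining seminorms $p_j$ and $p'_j$. Suppose that $p_j'\le C_jp_j$ on $I$, that $JJ\subset I$, and that $p_j(xy)\le C_jp_j'(x)p_j'(y)$. Then the inclusion $i$ induces an isomorphism $HP_*(I)\simeq HP_*(J)$.
\end{lemma}

\begin{proof}
As $(tx)(ty)=txy+(t^2-t)xy$, the space $E=SI\oplus tJ$ is an algebra and an extension of $J$ by $SI$. Let $\partial$ be its boundary map. The inclusions $CI\subset E\subset CJ$ give $\partial\, i_*=\partial_I$ and $(Si)_*\partial=\partial_J$. Thus $i_*$ is injective and $(Si)_*=\partial_Ji_*\partial_I^{-1}$ is surjective.
\end{proof}

\begin{lemma}\label{limit}
Let $J^1\supset J^2\supset\cdots$ be continuous inclusions which induce isomorphisms on $HP_*$. If the projective limit $J^\infty=\bigcap J^i$ is dense in each $J^i$, then $HP_*(J^\infty)\simeq HP_*(J^1)$.
\end{lemma}

\begin{proof}
Projective tensor products commute with reduced projective limits \cite[\S41.6]{Koethe}. Hence $\Omega^nJ^\infty$ is the limit of the Fr\'echet spaces $\Omega^nJ^i$, and the maps of this system have dense range. By the Mittag-Leffler theorem the sequence
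$$
0\to CP(J^\infty)\to\prod_iCP(J^i)\xrightarrow{\,1-\mathrm{shift}\,}\prod_iCP(J^i)\to0
$$
is exact. On homology, $1-\mathrm{shift}$ is onto and has kernel $HP_*(J^1)$.
\end{proof}

Fix numbers $\varepsilon_k=\varepsilon_0^{\kappa^k}$, where $0<\varepsilon_0<1<\kappa$. Suppose that each space $V_k$ has seminorms $\|\ \|_j$. We write $\rd(V_k)$ for the space of \emph{rapid} sequences, those with $\|v_k\|_j=O(\varepsilon_k^N)$ for all $j$ and $N$. This condition is unchanged by a shift of the index $k$. Constants in our estimates never depend on $k$.

We realize a finite simplicial complex $N$ in the space $\ell^1$ of its vertices. Let $\cA(N)$ be the complex of compatible families of smooth forms on the closed simplices, and put $R(N)=\cA^0(N)$. The seminorm $\|\ \|_j$ is the supremum of the norms of the derivatives of order at most $j$ along the simplices. The same definitions apply to complexes whose cells are simplices and prisms, such as $N\times[0,1]$. The formula
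$$
\mu(f_0\,df_1\cdots df_n)=\frac1{n!}f_0\,df_1\wedge\dots\wedge df_n
$$
satisfies $\mu b=0$ and $\mu B=d\mu$. Finally, let $O(N)$ be the complex of ordered simplicial cochains with the supremum norm. Integration over affine simplices is a chain map $\int:\cA(N)\to O(N)$.

\begin{proposition}\label{deRham}
Let $N_k$ be finite simplicial complexes of bounded dimension. Then
$$
\mu:CP(\rd(R(N_k)))\to\rd(\cA(N_k)),\qquad \textstyle\int:\rd(\cA(N_k))\to\rd(O(N_k))
$$
are quasi-isomorphisms. The assertion about $\mu$ also holds for functions and forms on $N_k\times[0,1]$ which restrict to zero on the two ends.
\end{proposition}

\begin{proof}
We treat $\mu$ for complexes made of simplices and prisms, by induction on the bound $n$ for their dimension.

If $n=0$, the algebra $P$ in question consists of the rapid functions on $\bigsqcup N_k$, with norms $\|f\|_{(N)}=\sup_v\varepsilon_v^{-N}|f_v|$, where $\varepsilon_v=\varepsilon_k$ for $v\in N_k$. Let $e_v$ be the characteristic function of $v$. For $f$ of finite support, the tensor $\Delta f=\sum f_v\,e_v\otimes e_v$ is the average, over all choices of signs $\epsilon_v$ on the support of $f$, of
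$$
\Big(\sum\epsilon_v\varepsilon_v^{-N}f_ve_v\Big)\otimes\Big(\sum\epsilon_v\varepsilon_v^Ne_v\Big).
$$
Its $N$th projective norm is thus at most $\|f\|_{(2N)}$. So $\Delta$ extends to a continuous bimodule section $P\to P\hot P$ of the multiplication. The operator $\Delta\otimes1\otimes\dots\otimes1$ contracts the bar complex, and also the Hochschild complex in positive degrees. Hence $\mu:(\Omega P,b)\to(P,0)$ is a quasi-isomorphism. Being a map of mixed complexes, it induces an isomorphism on cyclic and periodic cyclic homology.

For $n>0$, let $Q_k$ be the disjoint union of the closed $n$-cells of $N_k$. Restriction from $N_k$ to its $(n-1)$-skeleton has the same kernel as restriction from $Q_k$ to $\partial Q_k$. Both restrictions have linear sections which are bounded uniformly in $k$, for functions and for forms. Indeed, the cells have finitely many shapes, and a partition of unity reduces the extension problem to an orthant. There one uses $\sum_{I\ne\emptyset}(-1)^{|I|+1}r_I^*$, where $r_I$ sets the coordinates in $I$ equal to zero. The assertion holds for the skeleta and for $\partial Q_k$ by induction. It holds for $Q_k$ because each cell contracts linearly to a point. Two applications of the five lemma prove it for $N_k$, and a third gives the relative version.

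The same induction applies to $\int$. For a point it is a quasi-isomorphism, and the ordered cochains of a simplex are contracted by a bounded cone operator.
\end{proof}

We shall need to \emph{concatenate} infinitely many paths. Fix a smooth $h:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Let $w_0,w_1,\dots$ be smooth paths in a Fr\'echet space with $w_k(1)=w_{k+1}(0)$. Suppose that their derivatives of positive order are $O(\varepsilon_k^\eta)$ for some $\eta>0$. Running through $w_k\circ h$ on the interval $[1-2^{-k},1-2^{-k-1}]$ then gives a smooth path on $[0,1]$, because $2^{kj}\varepsilon_k^\eta\to0$ for every $j$. In an algebra this operation is multiplicative.

\section{Polyhedral approximation of a metric space}

From now on $X$ is a compact metric space and $B(x,r)$ is a closed ball.

\begin{definition}
The space $X$ satisfies condition $(D_m)$ if there is an integer $s\ge1$ with the following property. For all small $\varepsilon>0$ there is a finite open cover of $X$ by sets of diameter at most $\varepsilon$, such that every point lies in at most $m+1$ members and every ball of radius $\varepsilon^s$ lies in a member.
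\end{definition}

Spaces of Nagata dimension at most $m$ satisfy $(D_m)$, even with a fixed multiple of $\varepsilon$ in place of $\varepsilon^s$ \cite{LS}. The next lemma uses random partitions of the kind introduced in \cite{CKR}.

\begin{lemma}\label{box}
If $X$ has finite upper box dimension, then it satisfies $(D_m)$ for some $m$.
\end{lemma}

\begin{proof}
Choose an integer $m$ such that, for small $r$, at most $r^{-m}$ balls of radius $r$ cover $X$. Let $z_1,\dots,z_n$ be the centres of such a cover with $r=\varepsilon/4$. Choose $r_i$ uniformly at random in $[\varepsilon/4,\varepsilon/2]$, and partition $X$ into the sets $B(z_i,r_i)\setminus\bigcup_{l<i}B(z_l,r_l)$. Put $\eta=\varepsilon^s$. A ball $B(y,3\eta)$ lies in one piece unless $|d(y,z_i)-r_i|\le3\eta$ for some $i$. This has probability at most $24n\eta/\varepsilon$.

Take $m+1$ independent partitions, and let $y$ run over the centres of a cover by at most $\eta^{-m}$ balls of radius $\eta$. For $s>(m+1)^2$ and small $\varepsilon$ we have $\eta^{-m}(24n\eta/\varepsilon)^{m+1}<1$. So the partitions can be chosen in such a way that each $B(y,3\eta)$ lies in a piece of one of them. The interiors of the pieces form the required cover.
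\end{proof}

Assume $(D_m)$. Put $\kappa=2s+2$, take $\varepsilon_0$ small, and write $\lambda_k=\varepsilon_k^s$. For $k\ge1$ choose a cover for $\varepsilon=\varepsilon_k$, with nerve $N_k$, and a point $x_U$ in each of its members $U$. For a nonempty set $Y\subset X$ of diameter at most $\lambda_k$, let $\sigma_k(Y)$ be the simplex of $N_k$ spanned by the members containing $Y$. Every simplex is a face of some $\sigma_k(x)$.

Normalizing the functions
$$
\min\{\lambda_k/2,\ \max\{0,\ d(x,X\setminus U)-\lambda_k/2\}\}
$$
gives a map $p_k:X\to N_k$ with Lipschitz constant at most $8(m+1)/\lambda_k$, and $p_k(x)\in\sigma_k(B(x,\lambda_k/2))$. As in the classical construction of polyhedral expansions \cite{Isbell}, define $\pi_k:N_{k+1}\to N_k$ to be affine on simplices, with $\pi_k(U)=p_k(x_U)$. This makes sense because $3\varepsilon_{k+1}\le\lambda_k/2$, which gives
\begin{equation}\label{carrier}
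p_k(y)\in\sigma_k(Y),\quad \pi_k(\sigma_{k+1}(y))\subset\sigma_k(Y)
\qquad(y\in Y,\ \diam Y\le2\varepsilon_{k+1}).
\end{equation}
On each simplex $\pi_k$ has Lipschitz constant at most $8(m+1)\varepsilon_{k+1}/\lambda_k\le\varepsilon_{k+1}^{1/2}$. Writing $\pi_{k,l}:N_l\to N_k$ for the composite, we obtain
\begin{equation}\label{contract}
\pi_{k,l}\text{ is affine and $\varepsilon_l^{1/2}$-Lipschitz on each simplex}\qquad(l>k).
\end{equation}
The compact sets $\pi_{k,l}(\sigma_l(x))$ therefore decrease to a point $q_k(x)$ as $l\to\infty$. We have $q_k=\pi_kq_{k+1}$, and $q_k(Y)\subset\sigma_k(Y)$ whenever $\diam Y\le2\varepsilon_{k+1}$.

\begin{lemma}\label{expansion}
If $0<\beta\le1/(2\kappa^2)$ and $g\in R(N_k)$, then
$$
\|g\circ q_k\|_{\Lip_\beta}\le C\varepsilon_k^{-1}\|g\|_1 .
$$
The maps $q_k$ define a homeomorphism of $X$ onto $\varprojlim N_k$.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon_{l+2}<d(x,y)\le\varepsilon_{l+1}$ with $l>k$. Then $q_l(x)$ and $q_l(y)$ lie in one simplex. By (\ref{contract}), $q_k(x)$ and $q_k(y)$ lie in one simplex at distance at most $2\varepsilon_l^{1/2}\le2d(x,y)^\beta$. If $d(x,y)>\varepsilon_{k+2}$, then $d(x,y)^\beta\ge\varepsilon_k$, and the bound $2\|g\|_0$ suffices. This proves the estimate, and also the continuity of $q_k$.

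If $q_k(x)=q_k(y)$, then $d(x,y)\le\varepsilon_k$, which gives injectivity. Let $(y_k)$ be a point of the limit. Choose $y$ with $y_{k+1}\in\sigma_{k+1}(y)$ and apply (\ref{carrier}) to $Y=B(y,\varepsilon_{k+1})$. It shows that each member in the support of $y_k$ contains the closure of each member in the support of $y_{k+1}$. So all these members, for all $k$, have a common point $x$. Then $y_l\in\sigma_l(x)$ for all $l$, and hence $y_k=q_k(x)$.
\end{proof}

Put $K=\rd(\cA(N_k))$, where $k\ge1$. Let $T$ be the shift on $K$, with $(T\omega)_1=0$ and $(T\omega)_{k+1}=\pi_k^*\omega_k$. The map $1-T$ is injective, and we put $\bar K=K/(1-T)K$. The same quotient formed with finitely supported sequences is $\varinjlim\cA(N_k)$. By Lemma \ref{expansion} its cohomology is $\check H^*(X;\C)$.

\begin{proposition}\label{AS}
There is an isomorphism $H^n(\bar K)\simeq H^n_\infty(X)$ under which the natural map $\varinjlim H^n(N_k;\C)\to H^n(\bar K)$ becomes $c$. In particular $H^n_\infty(X)=0$ for $n>m$.
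\end{proposition}

\begin{proof}
Let $L_k$ be the complex of bounded functions on tuples of diameter at most $\varepsilon_{k+1}$. Put $L=\rd(L_k)$, let $T$ be the shift given by restriction, and put $\bar L=L/(1-T)L$.

Consider the map $\cC\to\bar L$ sending $\psi$ to the class of $(\psi,0,0,\dots)$. Its kernel consists of those $\psi$ whose restrictions to the $L_k$ form a rapid sequence, and so is $\cC_\infty$. It is also onto. Indeed, given $(\varphi_k)\in L$, extend each $\varphi_k$ by zero and put $\psi=\sum\varphi_k$ and $\chi_k=-\sum_{l>k}\varphi_l$. Then $\chi$ is rapid and $(\varphi_k)-(\psi,0,\dots)=(1-T)\chi$. Thus $\bar L=\cC/\cC_\infty$.

Define $\Phi:\cA(N_k)\to L_k$ by integrating over the affine simplex with vertices $q_k(x_0),\dots,q_k(x_n)$. This gives a chain map $\Phi:K\to L$. It commutes with $T$ because $\pi_k$ is affine on simplices. We define two further chain maps. For each $x$ choose a member $U_k(x)$ containing $B(x,\lambda_k)$, and let $u:O(N_k)\to L_k$ be pullback along $x\mapsto U_k(x)$. Let $v:L_k\to O(N_{k+2})$ be pullback along $U\mapsto x_U$. We claim that there are chain homotopies
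$$
\textstyle u\int\simeq\Phi,\qquad v\Phi\simeq\int T^2,\qquad uv\simeq T^2,
$$
bounded uniformly in $k$ in each degree.

In each case the two sides are obtained from two assignments of vertices $a_i,b_i$, and we use the prism $\sum(-1)^i(a_0,\dots,a_i,b_i,\dots,b_n)$. It is only necessary to check that the prism is admissible. In the first case $U_k(x_i)$ and $q_k(x_i)$ all lie in $\sigma_k(\{x_0,\dots,x_n\})$. In the second, (\ref{carrier}) shows that $q_k(x_{U_i})$ and $\pi_{k,k+2}(U_i)$ all lie in $\sigma_k(\{x_{U_0},\dots,x_{U_n}\})$. In the third, the points $x_i$ and $x_{U_{k+2}(x_i)}$ form a set of diameter at most $2\varepsilon_{k+2}+\varepsilon_{k+3}\le\varepsilon_{k+1}$.

Since $\int$ is a quasi-isomorphism by Proposition \ref{deRham}, $T^2$ annihilates the kernel and the cokernel of $\Phi:H^*(K)\to H^*(L)$. So $T$ is nilpotent on the cohomology of the mapping cone of $\Phi$, and $1-T$ is an injective quasi-isomorphism of that cone. Its cokernel, the cone of $\bar K\to\bar L$, is therefore acyclic. The same argument with finitely supported sequences identifies $\varinjlim H^*(N_k;\C)$ with $H^*(\cC/\cC_0)$, compatibly with $c$.
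\end{proof}

\section{The Lipschitz algebra of $X$}

We keep the notation of the previous section and put $R_0=0$ and $R_k=R(N_k)$. By a \emph{string} we mean a sequence $F=(g_k,F_k)_{k\ge0}$ with
$$
g_k\in R_k,\quad F_k\in C^\infty([0,1],R_{k+1}),\quad F_k(0)=\pi_k^*g_k,\quad F_k(1)=g_{k+1}.
$$
Strings are functions on the mapping telescope of the $N_k$, and they form an algebra. Regard $F_k$ as a function on $N_{k+1}\times[0,1]$, and put $|F|_{k,j}=\|g_k\|_j+\|F_k\|_j$. For $a>0$ let $J_a$ be the algebra of strings with $|F|_{k,j}=o(\varepsilon_k^a)$ for all $j$, with seminorms $\sup_k\varepsilon_k^{-a}|F|_{k,j}$. Let $J_\infty=\bigcap J_a$.

\begin{proposition}\label{telescope}
For every $a>0$ there are isomorphisms
$$
HP_{j+1}(J_a)\simeq HP_{j+1}(J_\infty)\simeq\bigoplus_{n\equiv j\ (2)}H^n(\bar K).
$$
\end{proposition}

\begin{proof}
A string can be truncated by replacing $F_k$ with $F_k-tg_{k+1}$ and all later terms with zero. This shows that $J_\infty$ is dense in $J_a$. The first isomorphism now follows from Lemmas \ref{square} and \ref{limit}, applied to $J_a\supset J_{2a}\supset J_{4a}\supset\cdots$.

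Let $\mathcal T$ be the complex of rapid strings $(\omega_k,\xi_k)$ of forms on $N_k$ and $N_{k+1}\times[0,1]$. The map $J_\infty\to\rd(R_k)$, $F\mapsto(g_k)$, is split by linear interpolation, as is the corresponding map $\mathcal T\to K$. Proposition \ref{deRham} applies to the kernel and to the quotient. Hence $\mu:CP(J_\infty)\to\mathcal T$ is a quasi-isomorphism.

Integration over $[0,1]$ sends $\xi$ to an element $\bar\xi\in K$, with $\bar\xi_{k+1}=\int_0^1\xi_k$. Stokes' formula reads
$$
d\bar\xi+\overline{d\xi}=(1-T)\omega .
$$
So $(\omega,\xi)\mapsto(\omega,\bar\xi)$ is a chain map from $\mathcal T$ to the mapping fibre of $1-T:K\to K$. It is a quasi-isomorphism on the subcomplex $\omega=0$ by the Poincar\'e lemma, and the identity on the quotient $K$. As $1-T$ is injective, its mapping fibre is quasi-isomorphic to $\bar K$ shifted by one degree.
\end{proof}

We can now prove the main result.

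\begin{theorem}\label{main}
Let $X$ be a compact metric space which satisfies $(D_m)$, and let $0<\alpha\le1$. There is a commutative diagram
$$
\begin{array}{ccc}
K_j(\Lip_\alpha(X))\otimes_\Z\C&\xrightarrow{\ ch\otimes1\ }&HP_j(\Lip_\alpha(X))\\[3pt]
\Big\downarrow{\scriptstyle\simeq}&&\Big\downarrow{\scriptstyle\simeq}\\[6pt]
\displaystyle\bigoplus_{n\equiv j\ (2)}\check H^n(X;\C)&\xrightarrow{\ \ c\ \ }&\displaystyle\bigoplus_{n\equiv j\ (2)}H^n_\infty(X)
\end{array}
$$
in which both vertical arrows are isomorphisms and the left one is the classical Chern character.
\end{theorem}

\begin{proof}
Put $\beta=\min\{\alpha,1/(2\kappa^2)\}$, $a=\beta/2$ and $J=J_a$. Let $\gamma$ stand for either $\alpha$ or $\beta$, and write $A_\gamma=\Lip_\gamma(X)$. Let $\iota:A_\alpha\to A_\beta$ be the inclusion.

\smallskip
\emph{An extension of $A_\gamma$ by $J$.} For $f\in A_\gamma$ let $\rho_kf\in R_k$ be affine on simplices, with value $f(x_U)$ at $U$, and put $\rho_0f=0$. Let $\tau(f)$ be the string with
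$$
g_k=\rho_kf,\qquad F_k(t)=(1-t)\pi_k^*\rho_kf+t\rho_{k+1}f .
$$
Then $|\tau(f)|_{k,j}\le C\|f\|_\infty$. For $k\ge1$ and $x\in X$, it follows from (\ref{carrier}) that
\begin{equation}\label{local}
\tau(f)-f(x)=O(\varepsilon_k^\gamma\|f\|_{A_\gamma})\quad\text{on }\sigma_k(x)\text{ and on }\sigma_{k+1}(x)\times[0,1],
\end{equation}
together with all derivatives. Since $\gamma>a$, this gives $\tau(f)\tau(f')-\tau(ff')\in J$. So the pairs $(F,f)$ with $F-\tau(f)\in J$ form an algebra $E_\gamma$, which we topologize as $J\oplus A_\gamma$. We obtain a linearly split extension
$$
0\to J\to E_\gamma\to A_\gamma\to0 .
$$
Let $\partial_\gamma:HP_j(A_\gamma)\to HP_{j+1}(J)$ be its boundary map. Note that $\partial_\alpha=\partial_\beta\iota_*$. We shall show that $\partial_\gamma$ is bijective.

\smallskip
\emph{A left inverse of $\partial_\gamma$.} Put $\nu=\kappa^2+1$. Consider sequences $w=(w_k)_{k\ge0}$ of smooth paths in $A_\gamma$ with $w_0(0)=0$ and $w_k(1)=w_{k+1}(0)$. For $b>0$ let $I_b$ be the algebra of those sequences for which the seminorms
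$$
\sup_{k,\ t,\ i\le j}\Big(\varepsilon_k^{-b}\|w_k^{(i)}(t)\|_\infty+\varepsilon_k^{\nu-b}\|w_k^{(i)}(t)\|_{A_\gamma}\Big)
$$
are finite. The inequality $\|ff'\|_{A_\gamma}\le\|f\|_\infty\|f'\|_{A_\gamma}+\|f\|_{A_\gamma}\|f'\|_\infty$ shows that Lemma \ref{square} applies to $I_{2b}\subset I_b$. For $b>\nu$, concatenation is a continuous homomorphism $I_b\to SA_\gamma$. Taking $b=2^ia>\nu$, we obtain a map
$$
r:HP_*(I_a)\simeq HP_*(I_b)\to HP_*(SA_\gamma).
$$
Embed $SA_\gamma$ in $I_b$ as the term $w_0$. The composite $SA_\gamma\to I_b\to SA_\gamma$ is a change of parameter, and so is smoothly homotopic to the identity. Thus $r$ is left inverse to the map induced by $SA_\gamma\subset I_a$.

To a string $F$ we assign a sequence $P(F)$. Its $k$th path runs first through
$$
g_k\circ\big((1-t)p_k+t\pi_kp_{k+1}\big)\qquad\text{and then through}\qquad F_k(t)\circ p_{k+1},
$$
the two halves being joined smoothly by means of $h$. The first half is defined by (\ref{carrier}), and is zero for $k=0$. The map $P$ is multiplicative.

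The $j$th derivative of $P(F)_k$ has supremum norm $O(|F|_{k,j})$ and Lipschitz norm $O(\varepsilon_{k+2}^{-1}|F|_{k,j+1})$. For points with $d(x,y)>\varepsilon_{k+2}$ the second bound follows from the first. For closer points the arguments of $g_k$ and of $F_k(t)$ lie in the simplices $\sigma_k(\{x,y\})$ and $\sigma_{k+1}(\{x,y\})$, and we use the Lipschitz bounds for $p_k$, $p_{k+1}$ and $\pi_k$. Since $\varepsilon_{k+2}^{-1}=\varepsilon_k^{1-\nu}$, the map $P:J\to I_a$ is continuous.

Let $\hat f$ be the sequence $(tf,f,f,\dots)$. The Lipschitz estimate just obtained and (\ref{local}) show that $f\mapsto P(\tau(f))-\hat f$ is a continuous map $A_\gamma\to I_a$. The pairs $(w,f)$ with $w-\hat f\in I_a$ form a linearly split extension of $A_\gamma$ by $I_a$. It receives a morphism from $E_\gamma$ by means of $P$. It also receives one from $CA_\gamma$, by continuing a path as a constant. Both morphisms are the identity on $A_\gamma$, so naturality gives $rP_*\partial_\gamma=\partial_{A_\gamma}$. Therefore $\ell_\gamma=\partial_{A_\gamma}^{-1}rP_*$ satisfies
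\begin{equation}\label{left}
\ell_\gamma\partial_\gamma=1,\qquad \ell_\beta=\iota_*\ell_\alpha .
\end{equation}

\smallskip
\emph{Surjectivity of $\partial_\beta$.} For $g\in R_k$ let $e_k(g)$ be the pair $(F,g\circ q_k)$, where $F$ is the following string. Its terms before $F_{k-1}$ are zero, $F_{k-1}(t)=tg$, and all later terms are pullbacks of $g$, constant in $t$. We claim that $e_k(g)\in E_\beta$, with $j$th seminorm $O(\varepsilon_k^{-1}\|g\|_{j+1})$.

Let $l>k$. On $\sigma_l(x)$ and on $\sigma_{l+1}(x)\times[0,1]$, the function $F-g(q_k(x))$ and its derivatives up to order $j$ are $O(\varepsilon_l^{1/2}\|g\|_{j+1})$, by (\ref{contract}). Together with (\ref{local}) and Lemma \ref{expansion} this gives
$$
|F-\tau(g\circ q_k)|_{l,j}=O(\varepsilon_l^\beta\varepsilon_k^{-1}\|g\|_{j+1}).
$$
For $l\le k$ the left side is $O(\|g\|_j)$, and $\varepsilon_l^{-a}\le\varepsilon_k^{-1}$. This proves the claim.

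Now let $F\in J_\infty$ and $\theta\in[0,1]$. Form the string which agrees with $F$ up to $g_k$, has $t\mapsto F_k(\theta t)$ in place of $F_k$, and continues with the pullbacks of $F_k(\theta)$. Pair it with the function $F_k(\theta)\circ q_{k+1}$, and call the result $\Psi_k(\theta)F$. This is the sum of $e_{k+1}(F_k(\theta))$ and the finite string
$$
\big(g_0,F_0,\dots,g_k,\ F_k(\theta t)-tF_k(\theta),\ 0,0,\dots\big).
$$
Hence $\Psi_k(\theta):J_\infty\to E_\beta$ is a continuous homomorphism. By the claim, the derivatives of $\Psi_k(\theta)F$ in $\theta$ are rapid in $k$, with bounds continuous in $F$, and $\Psi_k(\theta)F\to(F,0)$ as $k\to\infty$. Moreover $\Psi_0(0)=0$ and $\Psi_k(1)=\Psi_{k+1}(0)$. Concatenation gives a smooth homotopy from zero to the inclusion $J_\infty\to E_\beta$.

By Proposition \ref{telescope}, the map $HP_*(J)\to HP_*(E_\beta)$ is then zero, and $\partial_\beta$ is onto. From (\ref{left}) we obtain $\partial_\beta\ell_\beta=1$, and then
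$$
\partial_\alpha\ell_\alpha=\partial_\beta\iota_*\ell_\alpha=\partial_\beta\ell_\beta=1 .
$$
So $\partial_\alpha$ is bijective. Composing it with the isomorphisms of Propositions \ref{telescope} and \ref{AS} gives the right vertical arrow.

\smallskip
\emph{The Chern character.} As $\partial_\alpha=\partial_\beta\iota_*$, we may assume that $\alpha=\beta$. Send a path $w\in CR_k$ to the element obtained from $e_k(w(1))$ by putting $w$ in place of $F_{k-1}$. This is a morphism of extensions $CR_k\to E_\beta$ which covers $q_k^*:R_k\to A_\beta$. The map $\mu$ commutes with boundary maps. On forms the boundary map sends a closed form $\omega$ to $dt\wedge\omega$, whose integral over $[0,1]$ is $\omega$. It follows that the composite
$$
HP_*(R_k)\xrightarrow{\,q_k^*\,}HP_*(A_\beta)\simeq H^*(\bar K)
$$
is $\mu$ followed by the natural map $H^*(N_k;\C)\to H^*(\bar K)$.

The algebras $R_k$ and $A_\beta$ are dense and closed under holomorphic functional calculus in $C(N_k)$ and $C(X)$. By Lemma \ref{expansion}, $K_*(A_\beta)=K^*(X)=\varinjlim K_*(R_k)$. On $K_*(R_k)$, the map $\mu\circ ch$ is given by the Chern--Weil forms $\operatorname{Tr}(e(de)^{2n})$ and $\operatorname{Tr}((g^{-1}dg)^{2n+1})$, with nonzero coefficients depending only on the degree; see \cite[pp.~435--436]{CQ} and \cite[\S2]{BrPl}. So it is the classical Chern character, up to a nonzero factor in each degree. We absorb these factors into the right vertical arrow, and the diagram commutes by Proposition \ref{AS}. The left vertical arrow is an isomorphism because this is so for each $N_k$.
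\end{proof}

\section{The comparison map}

The groups $H^*_\infty(X)$ and the map $c$ are natural for H\"older maps of any exponent. Theorem \ref{main} thus has the following consequence.

\begin{corollary}\label{criterion}
Let $X$ satisfy $(D_m)$. Then $HP_*(\Lip_\alpha(X))$ depends neither on $\alpha$ nor on the choice of metric within a bi-H\"older class. The map $ch\otimes1$ is injective, or surjective, exactly when $c$ is. If it is bijective, then $\check H^*(X;\C)$ is finite-dimensional.
\end{corollary}

\begin{proof}
Only the last statement needs proof. The space $\check H^*(X;\C)$ has at most countable dimension, while $H_\infty^*(X)$ is the cohomology of the Fr\'echet complex $\mathcal T$. If $c$ is onto, the cocycles of $\mathcal T$ are a countable union of subspaces $d\mathcal T+V$ with $V$ finite-dimensional. One of these is not meagre, and by the open mapping theorem it contains all the cocycles.
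\end{proof}

Recall that $X$ is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. It then has finite upper box dimension. The space $X$ is \emph{linearly locally contractible} if there is a constant $\Lambda$ such that every small ball $B(x,r)$ is contractible inside $B(x,\Lambda r)$. No regularity is required of the contraction.

\begin{theorem}\label{llc}
If $X$ is doubling and linearly locally contractible, then
$$
ch\otimes1:K_*(\Lip_\alpha(X))\otimes_\Z\C\to HP_*(\Lip_\alpha(X))
$$
is an isomorphism.
\end{theorem}

\begin{proof}
We have to show that $\cC_\infty/\cC_0$ is acyclic. The argument is a version of the sewing lemma \cite{Gubinelli} in all degrees. By an \emph{$\eta$-chain} we mean a finite linear combination of tuples of diameter at most $\eta$, with the $\ell^1$ norm.

We first show that there are constants $M_i\ge1$ with the following property. If $\eta\le\rho$ and $\rho$ is small, then a reduced $i$-cycle $z$ which is an $\eta$-chain in $B(x,\rho)$ bounds an $M_i\eta$-chain in $B(x,M_i\rho)$ of norm at most $C\|z\|$. Here $C$ depends only on $i$ and on a bound for $\rho/\eta$.

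Using the contractions, fill the tuples of $z$ and their faces inductively by singular simplices of diameter $O(\eta)$. The resulting singular cycle bounds in a ball of radius $O(\rho)$. Subdivide the bounding chain finely and keep only the vertices. We obtain an $\eta$-chain whose boundary differs from $z$ by the boundary of an $O(\eta)$-chain, constructed by cones. So a filling exists.

To control its norm, let $Z$ be a maximal $\eta$-separated subset of $X$, with a nearest point retraction $X\to Z$. Move $z$ into $Z$, at the cost of a prism of norm at most $(i+1)\|z\|$. Fill the new cycle, and move the filling into $Z$ as well. By the doubling condition, all this takes place in a simplicial complex with a bounded number of vertices. There are finitely many such complexes, so linear algebra provides a filling of norm $O(\|z\|)$.

Fix $n\ge1$; there is nothing to prove in degree zero, since $\cC^0_\infty=0$. For small $r$ put $\eta_n=r/2$ and $\eta_i=\eta_{i+1}/M_i$. We construct operators $S_r$ and $D_r$ on $r$-chains of degree at most $n$, with
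$$
\partial S_r=S_r\partial,\qquad 1-S_r=\partial D_r+D_r\partial .
$$
If a tuple $y$ has diameter at most $\eta_0$, put $S_ry=y$ and $D_ry=0$. Otherwise, if $y$ has degree $i$, let $S_ry$ be an $\eta_i$-chain which fills $S_r\partial y$ as above. Let $D_ry$ be the cone from the first vertex of $y$ over the cycle $y-S_ry-D_r\partial y$. Inductively, both chains lie within $O(r)$ of $y$, and both operators have norm at most a constant $C\ge1$ independent of $r$. The operator $S_r$ produces $r/2$-chains, and $\eta_0/r$ is a constant.

Now let $\varphi\in\cC^n_\infty$ with $\delta\varphi\in\cC_0$. Take $r$ so small that $\delta\varphi$ vanishes on all the chains above, and put $r_l=2^{-l}r$. For a tuple $y$ of degree $n-1$ and diameter at most $r$ define
$$
\psi(y)=\sum_{l\ge0}\varphi(D_{r_l}S_{r_{l-1}}\cdots S_{r_0}y),
$$
and put $\psi=0$ on other tuples. If $\diam y=0$, all terms vanish. Otherwise the operators $S_{r_l}$ fix $y$, and the terms vanish, before an index $l_0$ with $r_{l_0}=O(\diam y)$. The later terms are $O(C^{l-l_0}r_l^N)$. Choosing $2^N>C$, we see that $\psi$ is flat. For a tuple $y$ of degree $n$ and diameter at most $r$, the sum defining $\psi(\partial y)$ telescopes to
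$$
\varphi(y)-\lim_l\varphi(S_{r_l}\cdots S_{r_0}y).
$$
The term under the limit is $O(C^lr_l^N)$ and tends to zero. Hence $\varphi-\delta\psi\in\cC_0$.
\end{proof}

This theorem applies, for instance, to the boundary of a hyperbolic group with a visual metric whenever that boundary is a topological sphere \cite{Kleiner}. By naturality its conclusion passes to H\"older retracts and to bi-H\"older equivalent spaces. It therefore holds for compact H\"older neighbourhood retracts in $\mathbf R^n$ and for compact Carnot--Carath\'eodory manifolds.

We finish with three spaces for which $c$ is not an isomorphism. Let $X\subset\C$ and let $z$ be a point at distance at least $r$ from $X$. We put
$$
\varphi_{z,r}(x,y)=\frac1{2\pi}\arg\frac{y-z}{x-z}\quad\text{if }|x-y|\le r/2,
$$
and $\varphi_{z,r}(x,y)=0$ otherwise. Then $|\varphi_{z,r}(x,y)|\le\min\{1,|x-y|/r\}$, and $\delta\varphi_{z,r}$ vanishes on triples of diameter at most $r/2$.

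\begin{proposition}\label{gasket}
Let $X$ be the Sierpi\'nski gasket. Then $HP_0(\Lip_\alpha(X))=\C$, and $HP_1(\Lip_\alpha(X))$ is the space of families $(a_H)$, indexed by the holes $H$ of $X$, such that $a_H=O((\diam H)^N)$ for every $N$.
\end{proposition}

\begin{proof}
Small neighbourhoods of the $3^k$ cells of level $k$ show that $X$ satisfies $(D_1)$. A function with flat coboundary is continuous and constant on segments, so $H^0_\infty(X)=\C$. It remains to compute $H^1_\infty(X)$.

Let $\varphi\in\cC^1$ have flat coboundary. On a segment $[x,y]\subset X$ its dyadic Riemann sums converge to a number $I(x,y)=\varphi(x,y)+O(|x-y|^N)$. This number is antisymmetric in $x,y$ and additive under bisection. Let $a_H$ be the sum of $I$ around the three sides of $H$. Then $a_H=O((\diam H)^N)$, and $a_H$ depends only on the class of $\varphi$. Every family with this decay occurs, for the cochain $\sum a_H\varphi_{z_H,r_H}$, where $z_H$ and $r_H$ are the centre and inradius of $H$.

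Suppose that all $a_H$ vanish. The sum of $I$ around a cell is then the total of the sums around its subcells of level $l$. This is $O(3^l2^{-lN})$, and hence zero. Cells and holes generate the cycles of the graph of level $k$. So there is a function $f_0$ on the vertices with $I=\delta f_0$ on the edges of all levels. For $x\in X$ choose a vertex $v_k(x)$ of a cell of level $k$ containing $x$. Since $\delta\varphi$ is flat, the numbers $f_0(v_k(x))+\varphi(v_k(x),x)$ converge to a bounded function $f(x)$, with error $O(2^{-kN})$. If $|x-y|\le2^{-k}$, then $v_k(x)$ and $v_k(y)$ are joined by a bounded number of edges of level $k$. Therefore $\varphi(x,y)-\delta f(x,y)=O(2^{-kN})$, and the class of $\varphi$ is zero.
\end{proof}

\begin{example}
Give the unit circle the metric $d=1/(4-\log t)$, where $t\in[0,\pi]$ is the arc length distance. This is a metric because the function of $t$ is increasing and concave. Covers by overlapping arcs show that $(D_1)$ holds. Small balls are arcs, so the space is linearly locally contractible. The generator $\varphi_{0,1}$ of $\check H^1$ is bounded by $t=e^{4-1/d}$, and so is flat. Hence the Chern character on $K_1(\Lip_\alpha(X))=\Z$ is zero. The doubling condition cannot be omitted from Theorem \ref{llc}.
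\end{example}

\begin{example}
Put $r_i=2^{-i}$ and $g_i=2^{-i^2}$ for large $i$. Let $X$ be a rectifiable plane arc which consists of a sequence of $\Omega$-shaped loops $X_i$, joined by segments and converging to a point. The endpoints of $X_i$ are to be at distance $g_i$. When closed up by its chord, $X_i$ is to wind once around a point $z_i$ at distance at least $r_i$ from $X$, and not around any other $z_l$.

The cochain $\varphi=\sum g_l\varphi_{z_l,r_l}$ has flat coboundary. Consider the cycle formed by a subdivision of $X_i$ and the jump between its endpoints, and let the mesh tend to zero. The value of $\varphi$ tends to $g_i+O(g_i^2)$, the error coming from the terms with $r_l<2g_i$. A coboundary has value zero, and the value of a flat cochain has a limit which is $O(g_i^2)$. So the class of $\varphi$ is not zero. Thus $HP_1(\Lip_\alpha(X))\ne0$, although $K_1(\Lip_\alpha(X))=0$. As $X$ is doubling, linear local contractibility cannot be omitted either.
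\end{example}

\begin{remark}
A space which satisfies $(D_m)$ has covering dimension at most $m$. The bound $m$ is used in the induction which proves Proposition \ref{deRham}. We do not compute $HP_*(\Lip_\alpha(X))$ for spaces, such as the Hilbert cube, which satisfy $(D_m)$ for no $m$.
\end{remark}

\end{document}
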